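# Kalman varieties: prime ideals in every characteristic, and all Betti numbers in characteristic zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the minors of any fixed size of the Kalman matrix generate a prime ideal, in every characteristic, and we give explicit minimal generators. We extend the exact sequence conjectured by Sam, and proved by Huang in characteristic zero, to all Kalman varieties and all characteristics. This determines their projective dimension and regularity. In characteristic zero we determine every term of their minimal free resolutions.

## 1. Introduction

Let $K$ be an algebraically closed field and let $L\subsetneq V$ be vector spaces of dimensions $d<n$. Put $m=n-d$ and $W=(V/L)^*$. For $1\le s\le d$, the *Kalman variety* $\mathcal K_s=\mathcal K_{s,d,n}$ consists of the endomorphisms of $V$ that have an $s$-dimensional invariant subspace inside $L$.

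This condition involves only the blocks $\alpha\in\operatorname{End}(L)$ and $\gamma\in\operatorname{Hom}(L,W^*)$ of the endomorphism. We discard the other variables and work with
$$X=X_d=\operatorname{End}(L)\times\operatorname{Hom}(L,W^*),\qquad R=R_d=K[X].$$
Let $I_s\subset R$ be generated by the minors of size $d-s+1$ of the $dm\times d$ *Kalman matrix*, obtained by stacking $\gamma,\gamma\alpha,\dots,\gamma\alpha^{d-1}$. Let $B_s$ be the normalization of the coordinate ring of $\mathcal K_s$.

### Previous results

* Ottaviani and Sturmfels [OS] showed that $\mathcal K_s$ is irreducible of codimension $sm$ and is the zero set of $I_s$. They conjectured that $I_1$ is prime and proved this for $d=2$.
* Sam [S] conjectured an exact sequence
$$0\to K[\mathcal K_1]\to B_1\to B_2(-1)\to\dots\to B_d\big(-\tbinom d2\big)\to0,$$
with formulas for the projective dimension and regularity of $K[\mathcal K_1]$, and proved this for $d\le3$. He found the minimal resolution of $\mathcal K_1$ for $d=2$ and its equations for $d=3$. He also found the equations of $\mathcal K_{d-1}$ when the characteristic is zero or $d=3$, and showed that every $B_s$ has rational singularities in characteristic zero.
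* Huang [H] proved Sam's conjecture in characteristic zero. Under the same hypothesis, Huang showed that $I_1$ is prime and determined its minimal generators.

To my knowledge, these are the strongest previous results on the equations and syzygies of $\mathcal K_s$.

### New results

Number the rows of the Kalman matrix $1,\dots,dm$ from the top. Call an $r\times r$ minor *special* if its rows $u_1<\dots<u_r$ satisfy
$$u_1\le m,\qquad u_{i+1}-u_i\le m\quad(1\le i<r).$$
Its columns are arbitrary. Write $[a,b]=\{a,\dots,b\}$, and write $\|E\|$ for the sum of the elements of a finite set $E$ of integers.

**Theorem A.** *In every characteristic and for every $s$, the ideal $I_s$ is prime. It is minimally generated by the $\binom drm^r$ special minors of size $r=d-s+1$.*

By descent, Theorem A holds over every field.

**Theorem B.** *In every characteristic and for every $s$:*

1. *$B_s$ is Cohen–Macaulay.*
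2. *There is an exact sequence of graded $R$-modules*
$$0\to R/I_s\to C^s\to C^{s+1}\to\dots\to C^d\to0,\qquad C^k=\bigoplus_{\substack{E\subset[1,k-1]\\|E|=k-s}}B_k(-\|E\|).$$
3. *We have*
$$\operatorname{pd}R/I_s=d(m-1)+s,\qquad \operatorname{reg}R/I_s=\tbinom{d+1}2-\tbinom{s+1}2 .$$
*In particular, $\mathcal K_s$ is Cohen–Macaulay if and only if $s=d$ or $n=d+1$.*

Huang's theorems are the case $s=1$, $\operatorname{char}K=0$. Theorems A and B prove the conjectures above in all characteristics. They also settle two questions left open in [S]: whether $I_s$ is prime for all $s$, and whether $\mathcal K_{s,d,d+1}$ is Cohen–Macaulay. Corollary 6 proves the characteristic-free vanishing of higher direct images that is expected in [S].

For the third theorem, let $\nu$ be a partition with exactly $\ell$ nonzero parts. Let $T=\{t_1<\dots<t_k\}\subset[1,\ell]$, with complement $\{a_1<\dots<a_{\ell-k}\}$. Define weakly decreasing sequences $\lambda$ and $\mu$ by
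$$\lambda_b=\nu_{t_b}+\ell-k+b-t_b,\qquad \mu_{\ell-k+1-j}=a_j-j-\nu_{a_j}.\tag{1}$$
Write $\lambda'$ for the conjugate partition. The skew Schur module $\mathbf S_{\lambda'/\mu}W$ is understood to be zero unless $\mu$ is a partition contained in $\lambda'$.

**Theorem C.** *Let $\operatorname{char}K=0$. The minimal free resolution of $R/I_s$ has $F_0=R$ and, for $i\ge1$,*
$$F_i=\bigoplus_{(\nu,T,E)}\mathbf S_\nu L\otimes\mathbf S_{\lambda'/\mu}W\otimes R(-|\lambda|-\|E\|).$$
*Here $\nu$ has $\ell$ nonzero parts with $d-s<\ell\le d$, and*
$$\emptyset\ne T\subset[1,\ell],\quad E\subset[1,|T|-1],\quad |T|-|E|=\ell-d+s,\quad \sum_{t\in T}\nu_t-|E|=i .$$

For example, for $\mathcal K_{2,3,5}$ the formula gives
$$F_1=R(-2)^3\oplus R(-3)^9,\qquad F_2=R(-3)^2\oplus R(-4)^{22}\oplus R(-5)^4,$$
$$F_3=R(-5)^{18}\oplus R(-6)^9,\qquad F_4=R(-6)^6\oplus R(-7)^6,\qquad F_5=R(-7)\oplus R(-8).$$
This yields codimension $4$ and degree $12$, in agreement with [OS].

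The part of the resolution of degree zero in $\alpha$ is the minimal resolution of a generic determinantal ring. So Theorem C contains Lascoux's formula [W, §6.1]. By Hashimoto's example [Ha], its hypothesis on the characteristic cannot be dropped.

### Method

We identify the quotients of successive prime ideals of Kalman varieties with modules induced from the ideal of $\mathcal K_1$ for smaller $d$. A bound on the highest weights of the syzygies of that ideal makes this identification possible, and the identification then proves the bound for the next value of $d$.

Comparing the different $B_k$ is Sam's idea, and Huang used flag varieties to do so. Our induction functors are Hall products for the framed one-loop quiver, which Toda [T] used together with weight restrictions for a different purpose. We do not use the results of [H] or [T].

## 2. Incidence varieties and minors

We fix $W$ and let $d$ vary. Put $G=GL(L)$ and $S=S_d=K[\operatorname{End}L]$. The centre of $G$ acts on $R$ through the degree in $\gamma$.

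Let $\mathfrak p_s$ be the prime ideal of $\mathcal K_s$. Put $\mathcal K_{d+1}=\emptyset$ and $\mathfrak p_{d+1}=I_{d+1}=R$. Write $\mathfrak a_d$ for $\mathfrak p_1\subset R_d$, so that $\mathfrak a_0=R_0=K$.

A subspace $U\subset L$ is *admissible* for $(\alpha,\gamma)$ if $\alpha U\subset U$ and $\gamma U=0$. The kernel $N(\alpha,\gamma)$ of the Kalman matrix is the largest admissible subspace, and $\mathcal K_s=\{\dim N\ge s\}$.

For $J\subset[1,d]$, let $Z_J$ be the variety of pairs $(\alpha,\gamma)$ together with a flag of admissible subspaces $(U_j)_{j\in J}$, where $\dim U_j=j$. It is a vector bundle over a flag variety. Put $B_J=\Gamma(Z_J,\mathcal O)$ and $Z_k=Z_{\{k\}}$. In particular $B_\emptyset=R$. The proper map $Z_k\to\mathcal K_k$ is an isomorphism where $\dim N=k$, so $B_{\{k\}}$ is the normalization $B_k$.

Let $k=\max J$, and let $\mathcal U$ and $\mathcal Q=L/\mathcal U$ be the tautological bundles on $\operatorname{Gr}(k,L)$. Let $\widetilde{\mathfrak g}_J$ be the variety of endomorphisms of $K^k$ together with an invariant flag of type $J$. Over small open sets $O\subset\operatorname{Gr}(k,L)$, block triangular form gives
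$$Z_J|_O\cong O\times\operatorname{Hom}(K^{d-k},K^k)\times\widetilde{\mathfrak g}_J\times X_{d-k}.\tag{2}$$
The last factor records the pair induced on $\mathcal Q$.

Pulling back from this factor and gluing turns a $GL_{d-k}$-equivariant $R_{d-k}$-module $M$ into a $G$-equivariant sheaf $\widetilde M$ on $Z_J$. This functor is exact. The largest admissible subspace of the induced pair is $N/U_k$. Hence
$$\widetilde{\mathfrak a}_{d-k}\text{ is the sheaf of all functions on }Z_J\text{ that vanish over }\mathcal K_{k+1}.\tag{3}$$

Let $\mathcal D_d$ be the bounded derived category of finitely generated graded $G$-equivariant $R_d$-modules. Define
$$\Phi_k:\mathcal D_{d-k}\to\mathcal D_d,\qquad\Phi_k(M)=R\Gamma(Z_k,\widetilde M).$$

We will use the following consequence of the Koszul resolution [W, §5.1]. Let $X'$ be a vector space and $Y$ a projective variety. Let $Z\subset X'\times Y$ be a subbundle with annihilator $\xi$, and let $\mathcal V$ be a vector bundle on $Y$. Then
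$$R\Gamma(Z,\mathcal V)\otimes^{\mathbf L}_{K[X']}K\cong\bigoplus_eR\Gamma(Y,\mathcal V\otimes\Lambda^e\xi)[e].\tag{4}$$
The $e$-th summand has internal degree $e$, and the isomorphism respects group actions.

### Schubert polynomials

For $w$ in the symmetric group $\Sigma_k$, let $\operatorname{Des}w$ be its descent set and $\operatorname{inv}w$ its length. Put
$$D(J,k)=\{w\in\Sigma_k:\operatorname{Des}w\subset J\}.$$
We recall some facts from [M]. The Schubert polynomial $\mathfrak S_w$ has degree $\operatorname{inv}w$, is unchanged under $\Sigma_k\subset\Sigma_{k+1}$, and involves no variable beyond the last descent of $w$. The $\mathfrak S_w$ with $w\in D(J,k)$ form a basis, over the symmetric polynomials in $k$ variables, of the polynomials that are symmetric within each block determined by $J$.

If $\operatorname{Des}w\subset J$, we can evaluate $\mathfrak S_w$ at the eigenvalues of $\alpha$ on the successive quotients of the flag. This gives a $G$-invariant element of $B_J$. These elements are compatible with the pullbacks $B_J\to B_{J'}$ for $J\subset J'$.

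**Lemma 1.** *Let $k=\max J$. Then $R\Gamma(\widetilde{\mathfrak g}_J,\mathcal O)$ is the free $S_k$-module on the $\mathfrak S_w$ with $w\in D(J,k)$. For $M\in\mathcal D_{d-k}$,*
$$R\Gamma(Z_J,\widetilde M)=\bigoplus_{w\in D(J,k)}\Phi_k(M)\,\mathfrak S_w .$$

*Proof.* Let $Y$ be the variety of flags of type $J$ in $K^k$. The subbundle $\widetilde{\mathfrak g}_J$ has annihilator $\Omega^1_Y$. In every characteristic, $H^p(Y,\Omega^e)=0$ for $p\ne e$, and $\dim H^e(Y,\Omega^e)$ is the number of $w\in D(J,k)$ of length $e$ [J, II.6.18]. By (4), $R\Gamma(\widetilde{\mathfrak g}_J,\mathcal O)$ is a free module with generators in the degrees $\operatorname{inv}w$.

The $\mathfrak S_w$ are independent over $S_k$, because they are independent on the fibre over any matrix with distinct eigenvalues. Comparing Hilbert series shows that they form a basis. The second assertion follows by pushing forward along $Z_J\to Z_k$ and using (2). ∎

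Call a matrix *cyclic* if it has a cyclic vector. The non-cyclic matrices form a closed set of codimension at least two.

**Lemma 2.** *Let $1\le k\le d$ and $r=d-k$. The natural map $\Lambda^rL\otimes S\to\Gamma(\widetilde{\mathfrak g}_{\{k,d\}},\det\mathcal Q)$ is an isomorphism.*

*Proof.* By Lemma 1, the coefficients of $\det(t-\alpha|_{\mathcal Q})$ generate the $S$-algebra $\Gamma(\widetilde{\mathfrak g}_{\{k,d\}},\mathcal O)$. Indeed, the characteristic polynomial on $\mathcal U$ is obtained by dividing the one on $L$ by the one on $\mathcal Q$.

The operator $\Lambda^r(t-\alpha)$ induces multiplication by $\det(t-\alpha|_{\mathcal Q})$ on $\det\mathcal Q$. So the image of our map is a module over this algebra.

Over the cyclic locus, $\widetilde{\mathfrak g}_{\{k,d\}}\to\operatorname{End}L$ is finite. Since $\Lambda^rL$ generates $\det\mathcal Q$, our map is surjective there. Both sides have rank $\binom dr$, so it is an isomorphism there. The source is free, the target is torsion-free, and the complement has codimension at least two. Hence the map is an isomorphism. ∎

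**Lemma 3.** *The part of $\mathfrak a_d$ of $\gamma$-degree $d$ is the free $S$-module on the $m^d$ special maximal minors.*

*Proof.* We first show that for every cyclic $\alpha$ the special minors are linearly independent polynomials in $\gamma$. This condition on $\alpha$ is open and is invariant under conjugation and scaling. These operations degenerate a companion matrix to a nilpotent Jordan block. So we may assume $\alpha e_j=e_{j-1}$, with $e_0=0$.

Put $z_{a-(j-1)m}=\gamma_{aj}$, and put $z_v=0$ for $v>m$. The $(u,j)$ entry of the Kalman matrix is then $z_{u-(j-1)m}$. The diagonal term of a special minor is $z_{v_1}\cdots z_{v_d}$, where $v_j=u_j-(j-1)m$. We have $m\ge v_1\ge\dots\ge v_d$. So this monomial is nonzero and determines the rows.

Give $z_v$ the weight $v^2$. By the rearrangement inequality, the diagonal term is the unique term of least weight in its minor. This proves independence.

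Now let $f\in\mathfrak a_d$ have $\gamma$-degree $d$. Suppose $\alpha$ has distinct eigenvalues, with eigenvectors $b_1,\dots,b_d$. Then $f(\alpha,\gamma)$ vanishes whenever some $\gamma b_i=0$. So it is multilinear in $\gamma b_1,\dots,\gamma b_d$. Such forms make up a space of dimension $m^d$, which the special minors therefore span.

Thus $f$ is a unique combination of the special minors with coefficients in the fraction field of $S$. By Cramer's rule the coefficients are regular on the cyclic locus. Hence they lie in $S$. ∎

## 3. Weight estimates

### Types

For a dominant weight $\nu=(\nu_1\ge\dots\ge\nu_d)$, let $\nabla(\nu)$ and $\Delta(\nu)$ be the induced and Weyl modules of $G$. We use these standard facts [J, II.4].

* $\operatorname{Ext}^i_G(\Delta(\nu),\nabla(\eta))$ is $K$ if $\nu=\eta$ and $i=0$, and is zero otherwise.
* (Pieri rule.) $\nabla(\nu)\otimes\Lambda^bL$ is filtered by modules $\nabla(\nu+\epsilon)$ with $\epsilon\in\{0,1\}^d$. Likewise $\nabla(\nu)\otimes\Lambda^bL^*$ is filtered by modules $\nabla(\nu-\epsilon)$.
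* For a partition $\eta$, the product $\bigotimes_j\Lambda^{\eta'_j}L$ surjects onto $\nabla(\eta)$. The kernel is filtered by modules $\nabla(\zeta)$ with $\zeta<\eta$ in dominance order.

An object of a derived category is *built from* given objects if it is an iterated extension of them. No further homological shifts are allowed, but we ignore shifts of the internal grading.

For a bounded complex $C$ of finite-dimensional $G$-modules, define its *type* to be
$$\tau(C)=\{(\nu,h):\operatorname{Hom}_{D^b(G)}(\Delta(\nu)[h],C)\ne0\}.$$
The type of an extension lies in the union of the types of its two ends, and $\tau(\nabla(\nu)[h])=\{(\nu,h)\}$.

The $\nabla(\nu)$ form a full exceptional collection, dual to the $\Delta(\nu)$. Concretely, removing maximal weights one at a time expresses $C$ as an iterated extension of objects $\nabla(\nu)\otimes V_\nu$, with each $\nu$ used once. Orthogonality gives $V_\nu=R\operatorname{Hom}_G(\Delta(\nu),C)$. Thus $C$ is built from the $\nabla(\nu)[h]$ with $(\nu,h)\in\tau(C)$. Each such $\nu$ is at most some dominant weight of $H^*(C)$ in dominance order.

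For $M\in\mathcal D_d$, put $\tau(M)=\tau(M\otimes^{\mathbf L}_RK)$. Represent $M$ by a bounded equivariant complex of graded free modules, and filter it by the degree of generators. The quotients are $(M\otimes^{\mathbf L}K)_e\otimes R$. Therefore
$$M\text{ is built from the objects }\nabla(\nu)\otimes R[h]\text{ with }(\nu,h)\in\tau(M).\tag{5}$$

### The main estimate

**Lemma 4.** *Let $c\ge1$, and let $\eta$ be a partition with at most $d-1$ parts and $\eta_1\le c$. Let $(\nu,h)$ lie in the type of $\Phi_1(\nabla(\eta)\otimes R_{d-1})$. Then:*

1. *$0\le\nu_d\le h$.*
2. *If $h=0$, then $\nu_1\le c$ and $|\nu|=|\eta|$. If $h\ge1$, then $\nu_1\le h+c-1$.*

*Proof.* By induction on dominance order, $\nabla(\eta)$ is built from objects $P[g]$ with $g\ge0$, where
$$P=\Lambda^{b_1}K^{d-1}\otimes\dots\otimes\Lambda^{b_c}K^{d-1},\qquad b_j\ge0,\quad\textstyle\sum b_j=|\eta|.$$
The conclusions remain true when $h$ is increased. So we may replace $\nabla(\eta)$ by $P$.

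We work on $\mathbb P=\operatorname{Gr}(1,L)$ and write $\mathcal F\langle i\rangle=\mathcal F\otimes\mathcal U^{\otimes i}[i]$. The annihilator of $Z_1$ is $\mathcal U\otimes(\mathcal Q^*\oplus W)$. By (4), it suffices to bound the types of
$$R\Gamma\big(\mathbb P,\ P(\mathcal Q)\otimes\Lambda^a\mathcal Q^*\langle i\rangle\big),\qquad0\le a\le i.\tag{6}$$
The exact sequences $0\to\Lambda^b\mathcal Q\otimes\mathcal U\to\Lambda^{b+1}L\otimes\mathcal O\to\Lambda^{b+1}\mathcal Q\to0$ and their duals show:

(a) $\Lambda^b\mathcal Q\langle1\rangle$ is built from $\Lambda^{b+1}\mathcal Q$ and $\Lambda^{b+1}L\otimes\mathcal O[1]$.

(b) $\Lambda^b\mathcal Q$ is built from $\Lambda^bL\otimes\mathcal O$ and $\Lambda^{b-1}\mathcal Q\langle1\rangle$.

(c) $\Lambda^a\mathcal Q^*$ is built from $\Lambda^aL^*\otimes\mathcal O$ and $\Lambda^{a-1}\mathcal Q^*\langle-1\rangle$.

The cohomology of $\nabla(\zeta)(\mathcal Q)$ is that of the line bundle of weight $(\zeta,0)$ on the full flag variety. By [J, II.4.5 and II.5.4],
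$$R\Gamma(\mathbb P,\nabla(\zeta)(\mathcal Q))=\begin{cases}\nabla(\zeta,0)&\text{if }\zeta\text{ is a partition},\\0&\text{if }\zeta_{d-1}=-1.\end{cases}\tag{7}$$

*Proof of 1.* Put $\mathcal E=P(\mathcal Q)\otimes\Lambda^a\mathcal Q^*$. We show that the type of $R\Gamma(\mathcal E\otimes\Lambda^b\mathcal Q\langle i\rangle)$ satisfies $0\le\nu_d\le h$ for all $b,i\ge0$.

For $i=0$, the Pieri rule filters the bundle by bundles covered by (7), so $\nu_d=h=0$. For the inductive step, (a) shows that $R\Gamma(\mathcal E\otimes\Lambda^b\mathcal Q\langle i+1\rangle)$ is built from
$$R\Gamma(\mathcal E\otimes\Lambda^{b+1}\mathcal Q\langle i\rangle)\quad\text{and}\quad\Lambda^{b+1}L[1]\otimes R\Gamma(\mathcal E\langle i\rangle).$$
Tensoring with $\Lambda^{b+1}L[1]$ raises $h$ by one and each $\nu_j$ by zero or one. This completes the induction. The case $b=0$ is assertion 1.

*Proof of 2.* Put $A_{b,j}=R\Gamma(\Lambda^b\mathcal Q\langle j\rangle)$. By (7), the type of $A_{b,0}$ satisfies $h=0$ and $\nu_1\le1$. The exact sequences above give $A_{d-1,1}=\det L[1]$, and $A_{b,1}=0$ for all other $b$. The induction just used therefore shows that, for $j\ge1$, the type of $A_{b,j}$ satisfies $h\ge1$ and $\nu_1\le h$.

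Now apply (c) repeatedly to $\Lambda^a\mathcal Q^*$, and apply (b) repeatedly to all factors of $P(\mathcal Q)$ except the first. This shows that (6) is built from objects
$$\Lambda^{a'}L^*\otimes\Lambda^{b'_2}L\otimes\dots\otimes\Lambda^{b'_c}L\otimes A_{b_1,j},\qquad j\ge i-a\ge0.$$
The factors in front of $A_{b_1,j}$ raise $\nu_1$ by at most $c-1$. This gives both bounds on $\nu_1$.

Finally, $h=0$ forces $j=0$, and hence $i=a$. The centre of $G$ then acts on (6) with weight $|\eta|$. ∎

Call $M\in\mathcal D_d$ *$(c,e)$-controlled* if, for every $(\nu,h)\in\tau(M)$, the weight $\nu$ is a partition, $h\ge0$, $\nu_1\le h+c$, and $|\nu|=e$ whenever $h=0$. By (5), such an $M$ has no cohomology in positive degrees, and $H^0(M)$ is generated in central weight $e$.

**Proposition 5.** *Let $c,k\ge1$, and let $M\in\mathcal D_{d-k}$ be $(c,e)$-controlled. Then $\Phi_kM$ is $(c,e)$-controlled. Moreover, if $(\nu,h)\in\tau(\Phi_kM)$ and $\nu_d\ge1$, then $\nu_1\le h+c-1$.*

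*Proof.* First let $k=1$. By (5), $M$ is built from objects $\nabla(\eta)\otimes R_{d-1}[g]$ with $(\eta,g)\in\tau(M)$. Apply Lemma 4 with $c+g$ in place of $c$. Each resulting pair has the form $(\nu,g+h')$, where
$$0\le\nu_d\le h',\qquad\nu_1\le c+g+\max(h'-1,0).$$
If $g+h'=0$, then $|\nu|=|\eta|=e$. If $\nu_d\ge1$, then $h'\ge1$. Both assertions follow.

For $k\ge2$, flat base change gives $\Phi_1\Phi_{k-1}M=R\Gamma(Z_{\{1,k\}},\widetilde M)$. By Lemma 1 this has $\Phi_kM$ as an equivariant direct summand. The result follows by induction on $k$. ∎

Let $y=(\alpha_{d1},\dots,\alpha_{d,d-1})$. These functions vanish exactly when $\alpha$ preserves the hyperplane $H=\langle e_1,\dots,e_{d-1}\rangle$.

**Corollary 6.** *We have $H^i(Z_J,\mathcal O)=0$ for all $i>0$ and all $J$. Each $B_k$ is Cohen–Macaulay, and $y$ is a regular sequence on it.*

*Proof.* The module $R_{d-k}$ is $(1,0)$-controlled. So the vanishing follows from Proposition 5 and Lemma 1.

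The normal bundle of $Z_k$ in $X\times\operatorname{Gr}(k,L)$ is $\mathcal U^*\otimes(\mathcal Q\oplus W^*)$. Hence $\omega_{Z_k}\cong(\det\mathcal Q)^m$. The module $\det^m\otimes R_{d-k}$ is $(m,m(d-k))$-controlled, so $\omega_{Z_k}$ has no higher cohomology. By Grothendieck duality,
$$R\operatorname{Hom}_R(B_k,R)[km]\cong R\Gamma(Z_k,\omega_{Z_k})$$
is concentrated in degree zero. Thus $B_k$ is Cohen–Macaulay.

On the fibre of $Z_k$ over $U\not\subset H$, the equations $y=0$ impose $d-1$ independent linear conditions. Over $U\subset H$ they impose $d-1-k$ conditions, and these $U$ form a locus of codimension $k$. So $y=0$ has codimension $d-1$ in $Z_k$, and therefore in $\mathcal K_k$. Since $B_k$ is a graded Cohen–Macaulay module, $y$ is regular on it. ∎

## 4. Proofs of Theorems A and B

We prove the following statement by induction on $d\ge1$:
$$\text{every }(\nu,h)\in\tau(\mathfrak a_d)\text{ satisfies }\ \nu_d\ge1\ \text{ and }\ \nu_1\le h+1.\tag{$*_d$}$$
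It implies that $\mathfrak a_d$ is $(1,d)$-controlled, since $h=0$ forces $\nu=(1^d)$. Also, $\mathfrak a_0=K$ is $(1,0)$-controlled, and Lemma 3 holds for it with the empty minor equal to $1$.

Fix $d\ge1$ and assume $(*_r)$ for $1\le r<d$.

### Step 1. Induced ideals are generated by minors

For $1\le j\le d$, put $r=d-j$ and $M_j=\Phi_j(\mathfrak a_r)$. By Proposition 5, $M_j$ is the module $\Gamma(Z_j,\widetilde{\mathfrak a}_r)\subset B_j$, and it is generated over $R$ in $\gamma$-degree $r$.

By Lemma 3, the part of $\widetilde{\mathfrak a}_r$ of $\gamma$-degree $r$ is a sum of $m^r$ copies of $\det\mathcal Q$ on $\widetilde{\mathfrak g}_{\{j,d\}}$. There is one copy for each special set of rows. On $Z_j$ the rows of the Kalman matrix are linear forms on $\mathcal Q$, and each copy is embedded by pairing with the wedge product of its rows. Lemma 2 now gives:
$$\text{the special }r\times r\text{ minors form an }S\text{-basis of the part of }M_j\text{ of }\gamma\text{-degree }r.\tag{8}$$
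In particular, pullback maps $I_{j+1}$ onto $M_j$.

### Step 2. A filtration

Let $F_jB_J$ consist of the functions on $Z_J$ that vanish over $\mathcal K_{j+1}$. Then $F_jB_J=0$ for $j<\max J$, while $F_dB_J=B_J$ and $F_jR=\mathfrak p_{j+1}$. We claim that for $1\le j\le d$ and $J\subset[1,j]$,
$$F_jB_J/F_{j-1}B_J=\bigoplus_{w\in D(J,j)}M_j\,\mathfrak S_w.\tag{9}$$

The image of $Z_{J\cup\{j\}}\to Z_J$ is the set of points over $\mathcal K_j$. So, by (3), pullback embeds the left side of (9) in $\Gamma(Z_{J\cup\{j\}},\widetilde{\mathfrak a}_{d-j})$. By Lemma 1 this module is the right side of (9), because a permutation in $\Sigma_j$ has no descent at $j$.

For $f\in I_{j+1}$ and $w\in D(J,j)$, the function $f\mathfrak S_w$ lies in $F_jB_J$. By Step 1 the embedding is therefore surjective. This proves (9). Taking $J=\emptyset$ gives
$$\mathfrak p_{j+1}/\mathfrak p_j=M_j,\qquad\mathfrak p_{j+1}=\mathfrak p_j+I_{j+1}\qquad(1\le j\le d).\tag{10}$$

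### Step 3. The exact sequence

Fix $s$. Let $\check C$ be the complex with terms
$$\check C^p=\bigoplus_{J\subset[s,d],\ |J|=p+1}B_J\qquad(p\ge0),$$
whose differential is the alternating sum of the pullbacks. We claim that
$$0\to R/\mathfrak p_s\to\check C^0\to\check C^1\to\cdots\quad\text{is exact.}\tag{11}$$

The $F_j$ filter this augmented complex, and $F_{s-1}=0$. By (9), the $j$-th graded piece is a direct sum indexed by $w\in D([s,j],j)$. The summand for $w$ is $M_j\mathfrak S_w$ tensored with the alternating complex on the sets $J$ satisfying
$$\operatorname{Des}w\subset J\subset[s,j].$$
The alternating complex of an interval of sets is exact unless the interval has only one element. Here $j\notin\operatorname{Des}w$, so it is exact. This proves (11).

Next filter $\check C$ by the subcomplexes $\{\max J\ge k\}$. By Lemma 1, the $k$-th graded piece is a direct sum indexed by $w\in D([s,k],k)$. The summand for $w$ is $B_k\mathfrak S_w$ tensored with the alternating complex of the interval
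$$\operatorname{Des}w\cup\{k\}\subset J\subset[s,k].\tag{12}$$
So this piece has cohomology only in degree $k-s$, where the cohomology is
$$\bigoplus_{w\in\Sigma_k,\ \operatorname{Des}w=[s,k-1]}B_k\,\mathfrak S_w .$$

These permutations satisfy $w(1)<\dots<w(s)=k>w(s+1)>\dots>w(k)$. They correspond bijectively to the $(k-s)$-element subsets $E=\{k-w(i):i>s\}$ of $[1,k-1]$, and $\operatorname{inv}w=\|E\|$. So the cohomology is $C^k$. The spectral sequence of this filtration, together with (11), gives the exact sequence
$$0\to R/\mathfrak p_s\to C^s\to\dots\to C^d\to0.\tag{13}$$

### Step 4. Proof of $(*_d)$

Put $\bar R=R/(y)$. By Corollary 6, $\operatorname{Tor}^R_i(C^k,\bar R)=0$ for $i>0$. This property passes to kernels of surjections between modules that have it. So (13) gives
$$\operatorname{Tor}_i^R(R/\mathfrak p_s,\bar R)=0\qquad(i>0).\tag{14}$$
Consequently $\mathfrak a_d\otimes_R^{\mathbf L}\bar R$ is the ideal $\mathfrak a_d\bar R$, and
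$$\operatorname{Tor}^R(\mathfrak a_d,K)=\operatorname{Tor}^{\bar R}(\mathfrak a_d\bar R,K).$$

Consider the last coordinate of weights for the diagonal torus of $G$. The variables
$$x=(\alpha_{1d},\dots,\alpha_{d-1,d},\gamma_{1d},\dots,\gamma_{md})$$
have last weight $1$. All other variables of $\bar R$ have last weight $0$. When $x=0$, the line $Ke_d$ is admissible, so $\mathfrak a_d\subset(x)$.

The Koszul complex over $\bar R$ now shows that every weight of $\operatorname{Tor}^R(\mathfrak a_d,K)$ has last coordinate at least $1$. Passing to a lower weight in dominance order cannot decrease the last coordinate. Hence $\nu_d\ge1$ for all $(\nu,h)\in\tau(\mathfrak a_d)$.

Let $(\nu,h)$ be such a pair. Since $\tau(R)=\{(0,0)\}$, we have $(\nu,h+1)\in\tau(R/\mathfrak a_d)$. By (10), $R/\mathfrak a_d$ is filtered by $M_1,\dots,M_d$. So $(\nu,h+1)\in\tau(\Phi_j\mathfrak a_{d-j})$ for some $j\ge1$. The last assertion of Proposition 5, with $c=1$, gives $\nu_1\le h+1$.

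This proves $(*_d)$. Hence (8)–(14) hold for all $d$.

### Proof of Theorem A

By $(*_d)$, the ideal $\mathfrak p_1$ is generated in $\gamma$-degree $d$. By Lemma 3, $\mathfrak p_1=I_1$, and the special maximal minors generate it minimally. Since $I_j\subset I_{j+1}$, equation (10) gives $\mathfrak p_s=I_s$ for all $s$.

Let $s\ge2$ and $r=d-s+1$. The ideal $I_s$ is generated in $\gamma$-degree $r$, and $I_{s-1}$ is zero in that degree. By (8) and (10), the part of $I_s$ of $\gamma$-degree $r$ is the free $S$-module on the special minors. So they generate $I_s$ minimally. There are $m^r$ choices of rows and $\binom dr$ choices of columns. ∎

### Proof of Theorem B

Part 1 is in Corollary 6, and part 2 is (13).

For part 3, use the spectral sequence
$$\operatorname{Tor}_i(C^k,K)\Rightarrow\operatorname{Tor}_{i-k+s}(R/I_s,K).$$
By part 1, $\operatorname{pd}B_k=km$. By (4), $\operatorname{reg}B_k\le\dim\operatorname{Gr}(k,L)=k(d-k)$. The largest shift $\|E\|$ in $C^k$ is $\binom k2-\binom s2$. So a contribution of $C^k$ to $\operatorname{Tor}_p(R/I_s,K)_e$ satisfies
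$$p\le k(m-1)+s,\qquad e-p\le k(d-k)+\tbinom{k+1}2-\tbinom{s+1}2 .$$
For $s\le k\le d$, the first bound increases weakly with $k$ and the second increases strictly.

For $k=d$ we have $B_d=R/(\gamma)$. The top Koszul class of the most shifted summand of $C^d$ attains both bounds. Its internal degree exceeds that of every contribution with $k<d$, so it survives in the spectral sequence. This proves both formulas.

Finally, the projective dimension equals the codimension $sm$ exactly when $(d-s)(m-1)=0$. ∎

## 5. Proof of Theorem C

Now let $\operatorname{char}K=0$. All constructions below respect the grading and the action of $GL(W)$. We compute the multiplicity space of $\mathbf S_\nu L$ in $\operatorname{Tor}^R(R/I_s,K)$.

### Reduction to $\nu_d\ge1$

By (14), this Tor equals $\operatorname{Tor}^{\bar R}(\bar R/I_s\bar R,K)$. The Koszul complex over $\bar R$ shows that all its weights have nonnegative last coordinate. So only partitions $\nu$ occur.

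The part of that Koszul complex with last weight zero is the Koszul complex of $R/(I_s,x,y)$ over $R/(x,y)=R_{d-1}[\alpha_{dd}]$. Setting $x=y=0$ in the Kalman matrix and using Cayley–Hamilton gives
$$R/(I_s,x,y)=(R_{d-1}/I_{s-1})[\alpha_{dd}],\qquad\text{where }I_0=0.$$
The part of $\mathbf S_\nu K^d$ with last weight zero is $\mathbf S_\nu K^{d-1}$. Hence, if $\nu_d=0$, the multiplicity space for $(d,s)$ equals the one for $(d-1,s-1)$.

Let $\nu$ have $\ell$ nonzero parts, and repeat this reduction. If $\ell\le d-s$, we reach $s=0$, which contributes only $F_0=R$. Otherwise we reach $(\ell,\ell-d+s)$. The formula in Theorem C is compatible with this replacement. So we may assume $\ell=d$, that is, $\nu_d\ge1$.

### A finite complex computing the multiplicity

Let $\mathsf B\subset G$ be the lower triangular subgroup. It stabilizes the subspaces $U_k=\langle e_{d-k+1},\dots,e_d\rangle$. Let $X^J\subset X$ be the linear subspace on which all $U_j$ with $j\in J$ are admissible, and let $\xi_J\subset X^*$ be its annihilator. We identify $\mathsf B$-modules with the associated bundles on $G/\mathsf B$.

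By Corollary 6, $R\Gamma(G/\mathsf B,K[X^J])=B_J$. The Koszul resolutions $\Lambda^\bullet\xi_J\otimes R$ of $K[X^J]$ are functorial in $J$, through the inclusions $\xi_J\subset\xi_{J'}$. So (11) gives
$$R/I_s\otimes_R^{\mathbf L}K\cong R\Gamma\Big(G/\mathsf B,\ \operatorname{Tot}_J\bigoplus_e\Lambda^e\xi_J[e]\Big).\tag{15}$$
Here $J$ runs over the nonempty subsets of $[s,d]$ and is placed in cohomological degree $|J|-1$.

Let $\mathfrak n$ be the Lie algebra of strictly lower triangular matrices. Write $w\cdot\nu=w(\nu+\rho)-\rho$, where $\rho=(d-1,\dots,0)$. The BGG resolution [BGG] of $\mathbf S_\nu L$ has as its $p$-th term the sum of the Verma modules of highest weights $w\cdot\nu$ with $\operatorname{inv}w=p$. These are free over $U(\mathfrak n)$, and the components of the differential correspond to covers in Bruhat order.

For a $\mathsf B$-module $P$, we have
$$R\operatorname{Hom}_G(\mathbf S_\nu L,R\Gamma(G/\mathsf B,P))=R\operatorname{Hom}_{\mathsf B}(\mathbf S_\nu L,P).$$
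This is the torus-invariant part of $R\operatorname{Hom}_{\mathfrak n}(\mathbf S_\nu L,P)$. So it is computed, naturally in $P$, by the complex of weight spaces $\bigoplus_wP_{w\cdot\nu}[-\operatorname{inv}w]$.

By (15), the multiplicity space we want is therefore the homology of a total complex
$$\mathcal N=\bigoplus_{J,w,e}(\Lambda^e\xi_J)_{w\cdot\nu}.$$
The indicated summand has internal degree $e$ and homological degree $e-\operatorname{inv}w-|J|+1$.

### A filtration of $\mathcal N$

To a summand indexed by $(J,w)$, attach
$$k=\max J,\qquad T=w^{-1}([d-k+1,d]),\qquad\phi(T)=\sum_{t\in T}(\nu_t-1).$$
For fixed $k$, the set $T$ records the coset $(\Sigma_{d-k}\times\Sigma_k)w$. Let $w_T$ be the shortest element of this coset.

Neither part of the differential decreases $\phi$:

* Enlarging $J$ either fixes $T$ or enlarges it, and every $\nu_t-1$ is nonnegative.
* For a Bruhat cover $w<w'$, the difference $w\nu-w'\nu$ is a nonnegative multiple of a positive root. So the sum of the last $k$ coordinates of $w\nu$, which is $\sum_{t\in T}\nu_t$, does not decrease. If the coset changes, then $\operatorname{inv}w_T$ increases.

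Order the sets $T$ lexicographically by $(\phi(T),|T|,\operatorname{inv}w_T)$, breaking ties arbitrarily. This filters $\mathcal N$ by subcomplexes, with one quotient $\mathcal N_T$ for each $T$ of size at least $s$.

**Claim.** *The homology of $\mathcal N_T$ is concentrated in homological degree $\phi(T)+s$. It consists of one copy of $\mathbf S_{\lambda'/\mu}W$ in internal degree $|\lambda|+\|E\|$ for each $(k-s)$-element set $E\subset[1,k-1]$.*

The Claim implies the theorem. A differential in the spectral sequence of the filtration lowers the homological degree and does not decrease $\phi$. By the Claim it must be zero. Thus $H(\mathcal N)\cong\bigoplus_TH(\mathcal N_T)$. Since $\phi(T)+s=\sum_{t\in T}\nu_t-|E|$, this is the formula of Theorem C.

### Proof of the Claim

Let $\mathsf M=GL_{d-k}\times GL_k$ be the Levi subgroup of the stabilizer of $U_k$, and let $\mathfrak u\subset\mathfrak n$ be the nilradical of that stabilizer. From (1),
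$$w_T\cdot\nu=(-\mu_{d-k},\dots,-\mu_1,\lambda_1,\dots,\lambda_k),\qquad\operatorname{inv}w_T=|\lambda|-\sum_{t\in T}\nu_t.$$
Let $V_T$ be the irreducible $\mathsf M$-module with highest weight $w_T\cdot\nu$.

Take $\mathfrak u$-coinvariants of the BGG resolution. A component of the differential between different cosets is given by an element of $\mathfrak uU(\mathfrak n)$, as its weight shows, and so it becomes zero. A component within a coset is given by an element of $U(\mathfrak n\cap\operatorname{Lie}\mathsf M)$ and is unchanged. We obtain a direct sum, over the $k$-element sets $T$, of complexes of Verma modules for $\mathsf M$.

By Kostant's theorem [K], the total homology $H_*(\mathfrak u,\mathbf S_\nu L)$ consists of one copy of each $V_T$, in degree $\operatorname{inv}w_T$. The lowest homology group of the summand for $T$ has $V_T$ as a quotient. So this summand is a resolution of $V_T$, shifted by $\operatorname{inv}w_T$. It follows that
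$$\mathcal N_T\cong R\operatorname{Hom}_{\mathsf B\cap\mathsf M}\Big(V_T,\ \operatorname{Tot}_{\max J=k}\bigoplus_e\Lambda^e\xi_J[e]\Big)[-\operatorname{inv}w_T].$$

As a $\mathsf B\cap\mathsf M$-module, $\xi_J=\xi_{\{k\}}\oplus\theta_J$, compatibly in $J$. Here
$$\xi_{\{k\}}=U_k\otimes\big((L/U_k)^*\oplus W\big)$$
is an $\mathsf M$-module, and $\theta_J$ is the cotangent space of the variety $Y_J$ of flags of type $J$ in $U_k$. The group $\mathsf M$ acts trivially on $H^*(Y_J,\Omega^e)$. By Frobenius reciprocity and the tensor identity, $\mathcal N_T[\operatorname{inv}w_T]$ is therefore quasi-isomorphic to the tensor product of
$$\bigoplus_e\operatorname{Hom}_{\mathsf M}(V_T,\Lambda^e\xi_{\{k\}})[e]\qquad\text{and}\qquad\operatorname{Tot}_{\max J=k}\bigoplus_eR\Gamma(Y_J,\Omega^e)[e].$$

The Cauchy formula gives
$$\Lambda^e\xi_{\{k\}}=\bigoplus_{|\kappa|=e}\ \bigoplus_{\pi\subset\kappa'}\mathbf S_\kappa U_k\otimes\mathbf S_\pi(L/U_k)^*\otimes\mathbf S_{\kappa'/\pi}W.$$
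So the first factor is $\mathbf S_{\lambda'/\mu}W$, in homological and internal degree $|\lambda|$.

By (4) and Lemma 1, the term for $J$ in the second factor is the vector space with basis $\{\mathfrak S_v:v\in D(J,k)\}$. The maps between these terms are the inclusions of bases. The interval computation (12) shows that the second factor has homology only in homological degree $-(k-s)$. It has one basis element of internal degree $\|E\|$ for each $(k-s)$-element set $E\subset[1,k-1]$.

The total homological degree is
$$|\lambda|-\operatorname{inv}w_T-(k-s)=\phi(T)+s.$$
This proves the Claim and Theorem C. ∎

## References

[BGG] I. N. Bernstein, I. M. Gelfand, S. I. Gelfand, *Differential operators on the base affine space and a study of $\mathfrak g$-modules*, in: Lie Groups and Their Representations, Halsted, 1975, 21–64.

[H] H. Huang, *Equations of Kalman varieties*, arXiv:1707.08699.

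[Ha] M. Hashimoto, *Determinantal ideals without minimal free resolutions*, Nagoya Math. J. 118 (1990), 203–216.

[J] J. C. Jantzen, *Representations of Algebraic Groups*, 2nd ed., Amer. Math. Soc., 2003.

[K] B. Kostant, *Lie algebra cohomology and the generalized Borel–Weil theorem*, Ann. of Math. 74 (1961), 329–387.

[M] I. G. Macdonald, *Notes on Schubert Polynomials*, LaCIM, Montréal, 1991.

[OS] G. Ottaviani, B. Sturmfels, *Matrices with eigenvectors in a given subspace*, Proc. Amer. Math. Soc. 141 (2013); arXiv:1012.1016.

[S] S. V Sam, *Equations and syzygies of some Kalman varieties*, Proc. Amer. Math. Soc. 140 (2012); arXiv:1105.5756.

[T] Y. Toda, *Derived categories of Quot schemes of zero-dimensional quotients on curves*, arXiv:2207.09687.

[W] J. Weyman, *Cohomology of Vector Bundles and Syzygies*, Cambridge Univ. Press, 2003.
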